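\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFLh}{\widehat{\mathit{HFL}}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\as}{\boldsymbol{\alpha}}
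\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\gs}{\boldsymbol{\gamma}}
\newcommand{\ths}{\boldsymbol{\theta}}
\newcommand{\half}{\tfrac12}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spin}{Spin}

\title{A short proof of the grading change formulas for link cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zemke's formulas for the Alexander and Maslov grading changes of the link cobordism maps on link Floer homology. We define the Alexander multi-grading by a closed formula on the Heegaard diagram, and find its behavior under triangle maps from an intersection number computation on the Heegaard surface. We obtain both Maslov gradings from the Ozsv\'ath--Szab\'o grading of a closed 3-manifold, by tubing the basepoints together. The proof allows any configuration of basepoints, covers the Alexander grading in non-torsion $\Spin^c$ structures, and uses no Kirby calculus for link complements.
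\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OSTriangles} equip the Heegaard Floer homology of a closed 3-manifold, in a torsion $\Spin^c$ structure, with an absolute $\Q$-grading. For this grading, the map of a cobordism $(W,\frs)$ has degree
\begin{equation}\label{eq:OS}
\frac{c_1(\frs)^2-2\chi(W)-3\sigma(W)}{4}.
\end{equation}
Juh\'asz \cite{JCob} and Zemke \cite{ZemTQFT} associate maps to decorated link cobordisms, on the hat version of link Floer homology and on the full complex, respectively. Juh\'asz and Marengon \cite{JM} compute the degrees of Juh\'asz's maps when the 4-manifold is a product. The general analog of \eqref{eq:OS} is the main theorem of Zemke's paper \cite{ZemGr}, where it leads to a bound on $\Upsilon_K(t)$ and to adjunction relations.

Zemke defines the absolute gradings using a surgery presentation of the link complement. To show that they are well defined, he develops a calculus of such presentations, based on work of Roberts \cite{Roberts}, and checks each of its moves. He also needs a naturality theorem for gradings, and a comparison of the plane fields which the two sets of basepoints determine on a Heegaard triple. The aim of this paper is to prove the same theorem, in the same generality, without these steps.

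\subsection{The grading change formulas}

Let $(W,\cF)\colon (Y_1,\bL_1)\to(Y_2,\bL_2)$ be a decorated link cobordism, where $\bL_i=(L_i,\ws_i,\zs_i)$. Thus $\cF$ is an oriented surface $F\subset W$ with $\d F=-L_1\sqcup L_2$, divided by a 1-manifold into subsurfaces $F_{\ws}$ and $F_{\zs}$. The 1-manifold cuts $L_i$ into arcs, each containing one basepoint of the corresponding type. For $\frs\in\Spin^c(W)$, write $\Phi_{W,\cF,\frs}$ for the map on $\cCFL^\infty$ constructed in \cite{ZemTQFT}. For $\ps\in\{\ws,\zs\}$, put
\[
\tilde\chi(F_{\ps})=\chi(F_{\ps})-\half(|\ps_1|+|\ps_2|),\qquad c_{\ws}=c_1(\frs),\qquad c_{\zs}=c_1(\frs-\PD[F]).
\]
With one variable $U$ for the $\ws$ basepoints and one variable $V$ for the $\zs$ basepoints, the theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{ZemGr}}]\label{thm:main}
The link Floer complexes have absolute gradings $\gr_{\ws}$, $\gr_{\zs}$ and $A_S$ with the following properties.
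\begin{enumerate}
\item If $\ps\in\{\ws,\zs\}$ and $c_{\ps}$ is torsion on $Y_1$ and $Y_2$, then $\Phi_{W,\cF,\frs}$ is homogeneous for $\gr_{\ps}$, of degree
\begin{equation}\label{eq:mainM}
\frac{c_{\ps}^2-2\chi(W)-3\sigma(W)}{4}+\tilde\chi(F_{\ps}).
\end{equation}
\item If $L_1$ and $L_2$ have Seifert surfaces $S_1$ and $S_2$, and $\hat F=F+S_2-S_1$, then $\Phi_{W,\cF,\frs}$ is homogeneous for the gradings $A_{S_1}$ and $A_{S_2}$, of degree
\[
\frac{\langle c_1(\frs),\hat F\rangle-\hat F\cdot\hat F}{2}+\frac{\chi(F_{\ws})-\chi(F_{\zs})}{2}.
\]
\end{enumerate}
\end{thm}

We prove the refinement for all type-partitioned colorings and for the Alexander multi-grading; see Theorem~\ref{thm:full}. We also show that our gradings are the ones defined in \cite{ZemGr}.

\subsection{The method, and earlier work}

For the Alexander grading, we project a Seifert surface to a 2-chain $D$ on the Heegaard surface and set
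\[
A_S(\xs)=n_{\xs}(D)+\half e_0(D),
\]
where $e_0$ is the Euler measure in the complement of the basepoints. On a Heegaard triple, the signed sum of the three such chains is a triply periodic domain, and it represents $\hat F$. Comparing point measures gives one identity, Equation~\eqref{eq:key}, valid for every triple. Invariance under isotopies and handleslides, the formula for 2-handles, and the formula for saddles all come from this identity.

Each Maslov grading involves only one set of basepoints. Tubing these basepoints together gives a singly pointed diagram with the same generators, and we use its Ozsv\'ath--Szab\'o grading. After tubing, a saddle becomes a sequence of handleslides, and a quasi-stabilization becomes a 1-handle.

Several of the ingredients are known. For doubly based knots, Hedden and Levine \cite[Proposition 1.3]{HL} prove that the formula above computes the Alexander grading defined by relative $\Spin^c$ structures, and they study it under certain 2-handle cobordisms. The chains $D$ are the relative periodic domains of Hedden and Plamenevskaya \cite{HP}. Our calculus of point measures is Sarkar's \cite{Sarkar}. Joining basepoints by tubes is a standard device \cite{OSKnots,OSLinks}. Hendricks, Manolescu and Zemke \cite[Section 4]{HMZ} grade the multi-pointed complexes and the graph cobordism maps. Together with \cite[Theorem C]{ZemTQFT}, this offers another route to \eqref{eq:mainM}, through the graph TQFT. As in \cite{ZemGr}, we finish by checking the formulas on elementary cobordisms. Our contribution is to take the two explicit descriptions as definitions, and to derive invariance and the whole grading theorem from them.

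We use no result of \cite{ZemGr}. Apart from the definition of the maps and standard facts about Heegaard diagrams, the Alexander grading formula uses only the Chern class formula \eqref{eq:chern}. The Maslov grading formulas also use Ozsv\'ath and Szab\'o's grading for singly pointed closed 3-manifolds, stated as Theorem~\ref{thm:OS}. Its proof involves ordinary Kirby calculus in $S^3$, and we do not reprove it.

\subsection{Organization}
Section~\ref{sec:prelim} states the full theorem and recalls the maps. Section~\ref{sec:triples} collects facts about Heegaard triples. We define the gradings in Section~\ref{sec:def}, prove their invariance in Section~\ref{sec:inv}, and prove the grading change formulas in Section~\ref{sec:proof}. Section~\ref{sec:equiv} compares our gradings with Zemke's.

\section{Preliminaries and statement of the full theorem}\label{sec:prelim}

\subsection{Link Floer complexes}

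Let $\bL=(L,\ws,\zs)$ be an oriented link with alternating basepoints in a closed, oriented 3-manifold $Y$. We allow $Y$ to be disconnected or empty. Every component of $Y$ meets $L$, and every component of $L$ has basepoints. In a diagram $\cH=(\Sigma,\as,\bs,\ws,\zs)$ we have $Y=U_\alpha\cup U_\beta$ and $\Sigma=\d U_\alpha$. The link crosses $\Sigma$ positively at $\zs$ and negatively at $\ws$. Each component of $\Sigma\setminus\as$ or $\Sigma\setminus\bs$ is planar, and contains one basepoint of each type.

The complex $\cCFL^\infty(Y,\bL,\frs)$ is generated by the points $\xs\in\bT_\alpha\cap\bT_\beta$ with $\frs_{\ws}(\xs)=\frs$, over a Laurent polynomial ring with variables $U_w$ and $V_z$. A disk or triangle $\phi$ is counted with weight $U_{\ws}^{n_{\ws}(\phi)}V_{\zs}^{n_{\zs}(\phi)}$.

An \emph{indexing} of $L$, or of a surface $F$, is a locally constant map to a finite set $\bJ$. We write $L_j$ or $F_j$ for the part of index $j$. The link is \emph{$\bJ$-null-homologous} if each $[L_j]$ vanishes in $H_1(Y;\Z)$. A \emph{Seifert surface} $S$ then means a family of integral 2-chains with $\d S_j=-L_j$, taken up to boundaries. The relative gradings are given by
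\begin{equation}\label{eq:rel}
\gr_{\ps}(\xs)-\gr_{\ps}(\ys)=\mu(\phi)-2n_{\ps}(\phi),\qquad A(\xs)_j-A(\ys)_j=(n_{\zs}-n_{\ws})_j(\phi)
\end{equation}
for $\phi\in\pi_2(\xs,\ys)$, where the subscript $j$ restricts the sum to basepoints of index $j$. For basepoints of index $i$, the degrees $(\gr_{\ws},\gr_{\zs},A_j)$ of $U_w$ and $V_z$ are $(-2,0,-\delta_{ij})$ and $(0,-2,\delta_{ij})$.

A \emph{coloring} assigns a color to each basepoint, or to each component of $F_{\ws}$ and $F_{\zs}$, and identifies variables of the same color. It is \emph{type-partitioned} if each color has a single type, $\ws$ or $\zs$, and \emph{indexed} if each color has a single index. These conditions say that the degrees of the variables survive the identifications. Colorings play no other role below, so we omit them from the notation.

\subsection{Statements of the theorems}

Write $r_j=|\ws\cap L_j|-b_0(L_j)$ for the number of extra pairs of basepoints on $L_j$.

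\begin{thm}[{cf. \cite[Theorem 2.13]{ZemGr}}]\label{thm:gradings}
For a type-partitioned coloring, the relative gradings on $\cCFL^\infty(Y,\bL,\frs)$ have the following absolute lifts, which are preserved by the maps for changing the diagram.
\begin{enumerate}[label=(\alph*)]
\item There is a lift $\gr_{\ws}$ if $c_1(\frs)$ is torsion, and a lift $\gr_{\zs}$ if $c_1(\frs-\PD[L])$ is torsion.
\item If the coloring is indexed and $L$ is $\bJ$-null-homologous, each Seifert surface $S$ gives a lift $A_S$. It is additive under merging indices, and
\begin{equation}\label{eq:changeS}
(A_{S'})_j-(A_S)_j=\half\langle c_1(\frs),S_j'-S_j\rangle.
\end{equation}
\item The grading $(A_S)_j$ takes values in $\Z+\half(\lk(L\setminus L_j,L_j)+r_j)$.
\item If there is one index, $[L]=0$ and $c_1(\frs)$ is torsion, then $A=\half(\gr_{\ws}-\gr_{\zs})$.
\item These gradings equal those of \cite{ZemGr}.
\end{enumerate}
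\end{thm}

In \cite{ZemGr}, part (c) is stated without $r_j$. This term vanishes when each component has two basepoints, and in general it is forced by quasi-stabilization.

\begin{thm}[{\cite[Theorem 2.14]{ZemGr}}]\label{thm:full}
Part (1) of Theorem~\ref{thm:main} holds for every type-partitioned coloring of $\cF$. Suppose the coloring is also indexed, and $L_1$ and $L_2$ are $\bJ$-null-homologous, with Seifert surfaces $S_1$ and $S_2$. Put $\hat F_j=F_j+(S_2)_j-(S_1)_j$ and $\hat F=\sum_j\hat F_j$. Then $\Phi_{W,\cF,\frs}$ is homogeneous for the $j$th Alexander grading, of degree
\begin{equation}\label{eq:mainA}
\frac{\langle c_1(\frs),\hat F_j\rangle-\hat F\cdot\hat F_j}{2}+\frac{\chi((F_j)_{\ws})-\chi((F_j)_{\zs})}{2}.
\end{equation}
\end{thm}

Theorem~\ref{thm:main} is the case of two colors and one index.

\subsection{The link cobordism maps}\label{sec:maps}

The \emph{transition map} between two diagrams of a link is a composition of four kinds of maps \cite{OSDisks,JTZ,ZemTQFT}. These are the maps for a change of almost complex structure, for an isotopy of $\Sigma$ in $Y$, for a stabilization or destabilization, and the triangle maps for a small isotopy or a single handleslide.

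To define $\Phi_{W,\cF,\frs}$, Zemke \cite{ZemTQFT} cuts $(W,\cF)$ into pieces of the following kinds, with all 2-handles in a single piece. He composes their maps, inserting transition maps between them. Away from the indicated changes, the surface and its divides are products.

\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} A \emph{0-handle} containing a disk with one dividing arc. One adds to $\cH$ a sphere with two basepoints and no curves, and the map is $\xs\mapsto\xs$. A \emph{4-handle} gives the inverse map.

\item\label{E2} A \emph{1-handle} attached away from $L$. One attaches a tube to $\Sigma$, with meridians $\alpha_0$ and $\beta_0$ meeting in two points. Two bigons go from $\theta^+$ to $\theta^-$, and the map is $\xs\mapsto\xs\times\theta^+$. A \emph{3-handle} sends $\xs\times\theta^-$ to $\xs$, and $\xs\times\theta^+$ to $0$.

\item\label{E3} A \emph{quasi-stabilization}. Let $C$ be a component of $\Sigma\setminus\as$, with basepoints $w'$ and $z'$. One adds basepoints $z,w\in C$, a curve $\alpha_0\subset C$ separating $\{w',z\}$ from $\{w,z'\}$, and a small circle $\beta_0$ around $z$ and $w$. The curve $\alpha_0$ cuts the disk bounded by $\beta_0$ into two bigons, and the one containing $z$ goes from $\theta^{\ws}$ to $\theta^{\zs}$. There are four maps,
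\[
S^+\xs=\xs\times\theta^{\ws},\quad T^+\xs=\xs\times\theta^{\zs},\quad S^-(\xs\times\theta^{\zs})=\xs,\quad T^-(\xs\times\theta^{\ws})=\xs,
\]
where $S^-$ and $T^-$ vanish on the other generators. The surface is $[0,1]\times L$. One extra dividing arc cuts off a half-disk, of type $\ws$ for $S^\pm$ and of type $\zs$ for $T^\pm$.

\item\label{E4} \emph{2-handles} attached along a framed link in $U_\beta\setminus L$. One uses a triple $(\Sigma,\as,\bs,\gs)$ in which some $\beta_i$ are meridians of the framed link, the corresponding $\gamma_i$ are the dual longitudes, and the other $\gamma_i$ are small translates of the $\beta_i$.

\item\label{E5} A \emph{saddle} in $[0,1]\times Y$, given by a band in $U_\beta$. One uses a triple $(\Sigma,\as,\bs,\gs)$ in which $\bs$ and $\gs$ both bound disks in $U_\beta$. These disks miss the link before and after the band surgery, respectively.
\end{enumerate}

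In \ref{E4} and \ref{E5}, the pairs $(\as,\bs)$ and $(\as,\gs)$ give diagrams for the two ends. The pair $(\bs,\gs)$ gives an unlink in a disjoint union of connected sums of copies of $S^1\times S^2$. Each component of this unlink has two basepoints, except that in \ref{E5} one component has four. Let $\Theta^{\ps}\in\bT_\beta\cap\bT_\gamma$ represent the class in $\HFLh$ of highest $\gr_{\ps}$. The map counts holomorphic triangles $\psi\in\pi_2(\xs,\Theta,\ys)$ with $\mu(\psi)=0$ and $\frs_{\ws}(\psi)=\frs$. For 2-handles, $\Theta=\Theta^{\ws}=\Theta^{\zs}$. For a saddle in $F_{\zs}$ one takes $\Theta=\Theta^{\ws}$, and for a saddle in $F_{\ws}$ one takes $\Theta=\Theta^{\zs}$.

Isotopies, handleslides, quasi-stabilizations and saddles also occur with the two handlebodies exchanged. The triple is then $(\Sigma,\as',\as,\bs)$, and $\Theta$ is the first input. Our arguments apply to these versions after exchanging the roles of the handlebodies.

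\section{Heegaard triples and link cobordisms}\label{sec:triples}

\subsection{Domains and Chern classes}

We identify a class of disks or triangles with its domain. For a 2-chain $D$ on $\Sigma$, we write $\d_\alpha D$ for the part of $\d D$ on $\as$, and $e(D)$ for the Euler measure. We write $n_p(D)$ for the average multiplicity of $D$ around a point $p$, and extend linearly in $p$. If $\phi\in\pi_2(\xs,\ys)$, then $\d_\alpha\phi$ runs from $\xs$ to $\ys$. If $\psi\in\pi_2(\xs,\ths,\ys)$ is a triangle in $(\Sigma,\as,\bs,\gs)$, then $\d_\alpha\psi$ runs from $\xs$ to $\ys$, and $\d_\beta\psi$ runs from $\ths$ to $\xs$.

Following Sarkar \cite{Sarkar}, we define the intersection number of two 1-chains by averaging over small translates. This pairing is skew-symmetric, and it vanishes on two chains in the same set of attaching curves. The multiplicity of $D$ changes along a path according to its crossings with $\d D$, so
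\begin{equation}\label{eq:stokes}
\d D\cdot m=n_{\d m}(D)
\end{equation}
for a 1-chain $m$; cf. \cite[Theorem 3.1]{Sarkar}.

A \emph{periodic domain} $P$ in a diagram or triple is a 2-chain whose boundary is a combination of whole attaching curves. We allow it to cover the basepoints. Capping it with compressing disks gives a homology class $H(P)$. For a triple, the Chern class formula of Ozsv\'ath and Szab\'o reads
\begin{equation}\label{eq:chern}
\langle c_1(\frs_{\ws}(\psi)),H(P)\rangle=e(P)+2n_{\xs}(P)-2n_{\ws}(P)+2\,\d_\gamma P\cdot\d_\alpha\psi .
\end{equation}
In \cite[Proposition 6.3]{OSTriangles} the right side is written as $e(P)+\#(\d P)-2n_{\ws}(P)+2\sigma(\psi,P)$, where $\sigma$ is the dual spider number. Choose a spider with its body near $\xs$, two short legs, and its $\gamma$-leg running along the $\alpha$-edge. Then $\sigma(\psi,P)+\half\#(\d P)=n_{\xs}(P)+\d_\gamma P\cdot\d_\alpha\psi$, as in \cite[Section 5.1]{Sarkar}. For a diagram, \eqref{eq:chern} without its last term computes $\langle c_1(\frs_{\ws}(\xs)),H(P)\rangle$ \cite[Proposition 7.5]{OSProperties}. These references use one basepoint. The plane field is modified near each basepoint $w$ separately, and each modification contributes $-2n_w(P)$, so the formulas hold as stated.

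\subsection{Triples subordinate to a cobordism}

We call a triple \emph{subordinate} to $(W,F)$ if it is as in \ref{E4} or \ref{E5}. We use the same word if $(W,F)$ is a product and $\gs$ is obtained from $\bs$ by isotopies and handleslides missing the basepoints.

In each case $[0,1]\times\Sigma$ cuts $W$ into two parts. One is $[0,1]\times U_\alpha$, in which $F$ is a product. The other part $N$ is $[0,1]\times U_\beta$ together with the 2-handles, if there are any. Their attaching circles are dual to some of the $\beta$ disks, so $H_2(N)=0$. Let $\delta\colon H_2(W)\to H_1(\Sigma)$ be the Mayer--Vietoris map, which takes a cycle to the boundary of its part in $[0,1]\times U_\alpha$.

\begin{lem}\label{lem:homology}
The map $\delta$ is injective, and every class in $H_2(W)$ has the form $H(P)$. Moreover
\[
\delta H(P)=-[\d_\alpha P]\qquad\text{and}\qquad H(P)\cdot F=(n_{\zs}-n_{\ws})(P).
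\]
\end{lem}

\begin{proof}
Both parts have $H_2=0$, so $\delta$ is injective. Build $H(P)$ from $P\subset\{\half\}\times\Sigma$, vertical annuli over $\d P$, $\alpha$ disks in $\{\half\}\times U_\alpha$, $\beta$ disks in the incoming end, and $\gamma$ disks in the outgoing end. This gives the formula for $\delta H(P)$. Of these pieces only $P$ meets $F$, and it does so positively at $\zs$ and negatively at $\ws$. Finally, a class in the image of $\delta$ dies in both parts. It is therefore a combination of $\as$, and also a combination of $\bs$ and $\gs$, so it equals $-[\d_\alpha P]$ for some $P$.
\end{proof}

\section{Definition of the gradings}\label{sec:def}

\subsection{The Alexander grading}

Suppose $L$ is $\bJ$-null-homologous, and fix $j\in\bJ$. In each component of $\Sigma\setminus\as$ whose basepoints have index $j$, choose an embedded arc from the $\ws$ basepoint to the $\zs$ basepoint. Let $a_\alpha$ be the sum of these arcs, and define $a_\beta$ in the same way. We keep all arcs in general position. A \emph{Seifert domain} is a 2-chain $D$ on $\Sigma$ with
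\[
\d D=a_\beta-a_\alpha+(\text{a combination of whole $\alpha$ and $\beta$ curves}).
\]
The cycle $a_\alpha-a_\beta$ is a projection of $L_j$. Hence chains in $U_\alpha$ and $U_\beta$ complete $D$ to a chain $H(D)$ with boundary $-L_j$. This is unique up to boundaries, since handlebodies have no second homology. Seifert domains exist for any choice of arcs, since $[L_j]=0$. Adding periodic domains realizes every $S_j$.

Let $e_0(D)$ be the Euler measure of $D$ after removing small disks about \emph{all} the basepoints. As usual, a region $R$ with $q$ corners has measure $\chi(R)-q/4$. Removing a disk about a point where $D$ has no corner lowers the measure by the average multiplicity there. In particular $e_0(P)=e(P)-n_{\ws}(P)-n_{\zs}(P)$ for a periodic domain.

\begin{define}
Choose a Seifert domain $D$ with $H(D)=S_j$, and set
\begin{equation}\label{eq:defA}
A_S(\xs)_j=n_{\xs}(D)+\half e_0(D).
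\end{equation}
\end{define}

\begin{lem}\label{lem:A}
The number $A_S(\xs)_j$ does not depend on the arcs or on $D$. It satisfies \eqref{eq:rel} and \eqref{eq:changeS}, and is additive under merging indices.
\end{lem}

\begin{proof}
Suppose $a_\alpha'$ is another choice of arcs. The components of $\Sigma\setminus\as$ are planar, so there is a 2-chain $Q$ whose boundary is $a_\alpha-a_\alpha'$ plus $\alpha$ curves. Then $D+Q$ is a Seifert domain for the new arcs, and $H(D+Q)=H(D)$ since $H_2(U_\alpha)=0$. We claim that $e_0(Q)+2n_{\xs}(Q)=0$.

Cut the punctured surface along $\as$, and cap the new boundary circles with disks, extending $Q$ over them. Since $\xs$ has one point on each $\alpha$ curve, the multiplicities on the caps add up to $2n_{\xs}(Q)$. So $e_0(Q)+2n_{\xs}(Q)$ is the Euler measure of the extended chain. The capped surface is a union of annuli, each crossed by the arcs from one boundary circle to the other. Make the annuli flat cylinders, with the arcs normal to the boundary. By Gauss--Bonnet, the Euler measure is the difference of the total turning of $a_\alpha$ and $a_\alpha'$, divided by $2\pi$. An embedded arc crossing an annulus is isotopic to a straight one, if its ends may slide, so its total turning is zero. This proves the claim. The same argument applies to $a_\beta$.

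With the arcs fixed, two Seifert domains differ by a periodic domain $P$. We have $(n_{\zs}-n_{\ws})(P)=L\cdot H(P)=0$, so the Chern class formula gives
\[
n_{\xs}(P)+\half e_0(P)=\half\langle c_1(\frs_{\ws}(\xs)),H(P)\rangle .
\]
This proves independence of $D$, and also \eqref{eq:changeS}. Additivity holds because \eqref{eq:defA} is linear in $D$.

Finally, let $\phi\in\pi_2(\xs,\ys)$, and put $m=a_\beta+\d_\beta D$. The rest of $\d D$ pairs to zero with $\d_\alpha\phi$, and $m\cdot\d_\beta\phi=0$. Two applications of \eqref{eq:stokes} give
\[
n_{\ys}(D)-n_{\xs}(D)=m\cdot\d_\alpha\phi=m\cdot\d\phi=-n_{\d m}(\phi)=-(n_{\zs}-n_{\ws})_j(\phi).\qedhere
\]
\end{proof}

\subsection{The Maslov gradings}

We need the following result about singly pointed diagrams of closed, connected 3-manifolds. Here $n$ denotes the multiplicity at the basepoint.

\begin{thm}[{Ozsv\'ath--Szab\'o \cite[Section 7]{OSTriangles}}]\label{thm:OS}
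Each generator $\xs$ with torsion $\Spin^c$ structure has a grading $\gr(\xs)\in\Q$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The grading lifts the relative grading, and is unchanged by diffeomorphisms and stabilizations. The top class of $\HFh(\#^kS^1\times S^2)$ has grading $k/2$.
\item After connected sum at the basepoint with the standard diagram of $S^1\times S^2$, we have $\gr(\xs\times\theta^\pm)=\gr(\xs)\pm\half$.
\item Suppose $(\Sigma,\as,\bs,\gs)$ is a surgery triple for a framed link with trace $W$, or that $\gs$ comes from $\bs$ by isotopies and handleslides and $W$ is a product. Write $Y_{\beta\gamma}=\#^kS^1\times S^2$. If $\psi\in\pi_2(\xs,\ths,\ys)$ has torsion vertices, then
\[
\gr(\ys)-2n(\psi)-\gr(\xs)=\gr(\ths)-\frac k2-\mu(\psi)+\frac{c_1(\frs(\psi))^2-2\chi(W)-3\sigma(W)}{4}.
\]
The same holds for isotopies and handleslides of $\as$.
\end{enumerate}
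\end{thm}

Theorem 7.1 of \cite{OSTriangles} is phrased in terms of homology. The grading is defined there by the identity in (c) with $Y_{\alpha\beta}=S^3$, and the theorem is proved by establishing these identities for homotopy classes. No holomorphic curves are counted in them, so admissibility plays no role.

Now let $\cH$ be a diagram for $(Y,\bL)$, and let $\ps\in\{\ws,\zs\}$. Forget the other basepoints, remove a disk about each point of $\ps$, and glue in a sphere with $|\ps|$ holes and one basepoint. The result $\cH^{\ps}$ is a connected, singly pointed diagram with the same curves and the same generators as $\cH$. It represents the manifold $Y^{\ps}$ obtained by removing balls about $\ps$ and gluing in $S^3$ minus $|\ps|$ balls.

\begin{define}
We define $\gr_{\ps}(\xs)$ to be the grading $\gr(\xs)$ in $\cH^{\ps}$.
\end{define}

Any domain in $\cH$ can be made to vanish on $\ps$ by adding multiples of the components of $\Sigma\setminus\as$. Adding one component raises $\mu$ by $2$ and $n_{\ps}$ by $1$, and does not change the class $H(P)$ of a periodic domain. The domains in $\cH$ which vanish on $\ps$ are exactly the domains in $\cH^{\ps}$ which vanish at the basepoint. They have the same Maslov index in both diagrams, by the formulas of Lipshitz and Sarkar \cite{Lipshitz,Sarkar}. All of this holds for triples as well.

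It follows that $\gr_{\ps}$ satisfies \eqref{eq:rel}. It also follows that $\xs$ is torsion in $\cH^{\ps}$ exactly when $e(P)+2n_{\xs}(P)=0$ for all periodic domains $P$ vanishing on $\ps$. Put $\frs=\frs_{\ws}(\xs)$. By the Chern class formula, this quantity is the value on $H(P)$ of $c_1(\frs)$ if $\ps=\ws$, and of $c_1(\frs)-2\PD[L]$ if $\ps=\zs$. So $\gr_{\ws}$ and $\gr_{\zs}$ are defined under the hypotheses of Theorem~\ref{thm:gradings}(a).

\section{Invariance of the gradings}\label{sec:inv}

In this section we compute the effect of triangles and of stabilizations on the gradings. Invariance is a special case of these computations. Each formula is asserted whenever the gradings in it are defined.

\subsection{Triangles}

\begin{prop}\label{prop:triangle}
Suppose $(\Sigma,\as,\bs,\gs,\ws,\zs)$ is subordinate to $(W,F)$, and $\psi\in\pi_2(\xs,\ths,\ys)$ has $\ths$ torsion. Put $\frs=\frs_{\ws}(\psi)$, $\ys'=U_{\ws}^{n_{\ws}(\psi)}V_{\zs}^{n_{\zs}(\psi)}\ys$, and $k=b_1(Y_{\beta\gamma}^{\ps})$. Then
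\begin{align}
A_{S_2}(\ys')_j-A_{S_1}(\xs)_j&=A(\ths)_j+\frac{\langle c_1(\frs),\hat F_j\rangle-\hat F\cdot\hat F_j}{2},\label{eq:triA}\\
\gr_{\ps}(\ys')-\gr_{\ps}(\xs)&=\gr_{\ps}(\ths)-\frac k2-\mu(\psi)+\frac{c_{\ps}^2-2\chi(W)-3\sigma(W)}{4}.\label{eq:triM}
\end{align}
\end{prop}

By \eqref{eq:changeS}, the term $A(\ths)_j$ does not depend on a Seifert surface.

\begin{proof}
Choose arcs $a_\alpha$, $a_\beta$ and $a_\gamma$ of index $j$. Choose Seifert domains $D_{\alpha\beta}$, $D_{\beta\gamma}$ and $D_{\alpha\gamma}$ for these arcs, with $H(D_{\alpha\beta})=(S_1)_j$ and $H(D_{\alpha\gamma})=(S_2)_j$. The arcs cancel in the boundary of
\[
P=D_{\alpha\gamma}-D_{\alpha\beta}-D_{\beta\gamma},
\]
so $P$ is periodic. Put $m=a_\gamma+\d_\gamma D_{\beta\gamma}$, so that $a_\gamma+\d_\gamma D_{\alpha\gamma}=m+\d_\gamma P$. By \eqref{eq:stokes},
\[
n_{\ys}(D_{\alpha\gamma})-n_{\xs}(D_{\alpha\gamma})=(m+\d_\gamma P)\cdot\d_\alpha\psi,\qquad
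n_{\xs}(D_{\beta\gamma})-n_{\ths}(D_{\beta\gamma})=m\cdot\d_\beta\psi .
\]
Also $m\cdot\d_\gamma\psi=0$, so $m\cdot(\d_\alpha\psi+\d_\beta\psi)=m\cdot\d\psi=-(n_{\zs}-n_{\ws})_j(\psi)$. Adding the two equations gives
\[
n_{\ys}(D_{\alpha\gamma})-n_{\xs}(D_{\alpha\beta})-n_{\ths}(D_{\beta\gamma})+(n_{\zs}-n_{\ws})_j(\psi)=n_{\xs}(P)+\d_\gamma P\cdot\d_\alpha\psi .
\]
Add $\half e_0(P)$ to both sides, and use \eqref{eq:defA} on the left and \eqref{eq:chern} on the right. We obtain
\begin{equation}\label{eq:key}
A_{S_2}(\ys')_j-A_{S_1}(\xs)_j-A(\ths)_j=\frac{\langle c_1(\frs),H(P)\rangle-(n_{\zs}-n_{\ws})(P)}{2}.
\end{equation}
So far we have not used that the triple is subordinate to anything.

The part of $\hat F_j$ in $[0,1]\times U_\alpha$ consists of $[0,1]\times(L_j\cap U_\alpha)$ and the two chains in $U_\alpha$ which complete $D_{\alpha\gamma}$ and $-D_{\alpha\beta}$. Its boundary projects to the cycle
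\[
(a_\alpha-\d_\alpha D_{\alpha\gamma})-(a_\alpha-\d_\alpha D_{\alpha\beta})=-\d_\alpha P
\]
on $\Sigma$. By Lemma~\ref{lem:homology}, $\hat F_j=H(P)$ and $(n_{\zs}-n_{\ws})(P)=F\cdot H(P)=\hat F\cdot\hat F_j$. This proves \eqref{eq:triA}.

For \eqref{eq:triM}, tube the triple along $\ps$. A triple as in \ref{E4} becomes a surgery triple for the same framed link in $Y^{\ps}$. In the other cases $\bs$ and $\gs$ become two disk systems for one handlebody, so they are related by isotopies and handleslides missing the basepoint \cite{OSDisks}. Thus Theorem~\ref{thm:OS}(c) applies. Its cobordism $W^{\ps}$ differs from $W$ only near the arcs $[0,1]\times\ps$, and $\chi(W^{\ps})=\chi(W)$ is the number of 2-handles.

Add components of $\Sigma\setminus\as$ to $\psi$ until it vanishes on $\ps$. This changes neither $\mu(\psi)-2n_{\ps}(\psi)$ nor the right side of \eqref{eq:chern}, and it makes $\psi$ a class in the tubed triple. The classes $H(P)$, for $P$ vanishing on $\ps$, exhaust both $H_2(W)$ and $H_2(W^{\ps})$. They lie in the common part of the two cobordisms, so they have the same intersection numbers in both. By \eqref{eq:chern}, the Chern class of $\psi$ in $W^{\ps}$ takes on $H(P)$ the value
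\[
e(P)+2n_{\xs}(P)+2\,\d_\gamma P\cdot\d_\alpha\psi=\langle c_1(\frs),H(P)\rangle+2n_{\ws}(P)=\langle c_{\ps},H(P)\rangle .
\]
Here the last step is trivial for $\ps=\ws$, and follows from $H(P)\cdot F=-n_{\ws}(P)$ for $\ps=\zs$. The signature and the square of the Chern class are determined by these intersection numbers and values. So Theorem~\ref{thm:OS}(c) becomes \eqref{eq:triM}.
\end{proof}

\subsection{Stabilizations}

\begin{lem}\label{lem:away}
In a singly pointed diagram, isotopies and handleslides which miss the basepoint and leave the curves fixed near the points of $\xs$ do not change $\gr(\xs)$.
\end{lem}

\begin{proof}
We may assume that $\as'$ comes from $\as$ by one small isotopy or one handleslide. There is then a parallel copy $\as''$ of $\as'$ which is disjoint from both $\as$ and $\as'$. For each point $x_i\in\alpha_i$ of $\xs$, push a finger of $\alpha_i''$ along the $\beta$ curve through $x_i$ until it has just crossed $\alpha_i$. This creates a bigon between $\alpha_i''$ and $\alpha_i$, which the $\beta$ curve cuts into two triangles. The initial corners of the bigons form the top generator $\ths$ of $\bT_{\alpha''}\cap\bT_\alpha$. The triangles containing these corners form a class in $\pi_2(\ths,\xs,\xs'')$ with $\mu=n=0$. By Theorem~\ref{thm:OS}(c), $\gr(\xs'')=\gr(\xs)$. The same triangles give the same equation with $\as'$ in place of $\as$.
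\end{proof}

\begin{prop}\label{prop:stab}
Stabilizations and 0-handles preserve the gradings. In \ref{E2} and \ref{E3}, the gradings $(\gr_{\ws},\gr_{\zs},A_j)$ of $\xs\times\theta$ exceed those of $\xs$ by
\[
(\pm\half,\pm\half,0)\ \text{ for }\theta^\pm,\qquad (\half,-\half,\half\delta_{ij})\ \text{ for }\theta^{\ws},\qquad (-\half,\half,-\half\delta_{ij})\ \text{ for }\theta^{\zs},
\]
where $i$ is the index of the new basepoints. Here the Seifert surfaces before and after are chosen so that $\hat F_j=0$.
\end{prop}

\begin{proof}
We begin with the Alexander grading. In each case we extend a Seifert domain $D$ to the new diagram. The chain $H(D)$ changes only inside a ball of $Y$ or inside the handle, so $\hat F_j=0$.

For a stabilization at a point of multiplicity $q$, extend $D$ over the torus with multiplicity $q$. Then $e_0$ drops by $2q$, and the new intersection point contributes $q$. For a 0-handle of index $j$, add a thin strip between parallel arcs, which has $e_0=0$; for other indices add nothing. For a 1-handle whose feet have multiplicities $q_1$ and $q_2$, extend $D$ over the tube with a jump along $\alpha_0$. Then $e_0$ drops by $q_1+q_2$, and $n_{\theta^\pm}(D)=\half(q_1+q_2)$. In these three cases \eqref{eq:defA} is unchanged.

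For a quasi-stabilization with $i=j$, choose the old arc in $C$ to cross $\alpha_0$ once, and to meet the disk bounded by $\beta_0$ in one segment through $z$ and $w$. Choose all other arcs to miss this disk. The points $z$ and $w$ cut the old arc into three arcs, which serve for the new diagram when the middle one is reversed. So $D$ is still a Seifert domain. It has multiplicities $q$ and $q+1$ on the two sides of the segment, and $\theta^{\ws}$ and $\theta^{\zs}$ lie on opposite sides. The two new punctures lower $e_0$ by $2q+1$. So $A_j$ changes by $\half$ for one point and by $-\half$ for the other. Applying \eqref{eq:rel} to the bigon containing $z$ shows that $\theta^{\ws}$ is the higher one. If $i\ne j$, then $D$ is constant near the disk, and the change is zero.

We turn to the Maslov gradings. A 0-handle leaves $\cH^{\ps}$ unchanged, and a stabilization stabilizes it. In \ref{E2} and \ref{E3}, the new tubed diagram is $\cH^{\ps}$ with one more tube and the two curves $\alpha_0$ and $\beta_0$. In \ref{E2} both curves are meridians of the tube. In \ref{E3} the tube comes from the new point $p\in\ps$, and $\beta_0$ is a meridian. The component of $C\setminus\alpha_0$ containing $p$ is planar and contains no other point of $\ps$. Sliding $\alpha_0$ over its other boundary curves and then shrinking it makes $\alpha_0$ a meridian too. This can be done without moving $\alpha_0$ near $\alpha_0\cap\beta_0$.

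In both cases, now move the feet of the tube to the basepoint, along paths which miss $\xs$. Moving a foot across a curve amounts to sliding that curve over $\alpha_0$ or $\beta_0$. By Lemma~\ref{lem:away}, none of these moves changes the grading of $\xs\times\theta$. By Theorem~\ref{thm:OS}(b), the two new generators have gradings $\gr_{\ps}(\xs)\pm\half$. The bigons show that the higher one is $\theta^+$ in \ref{E2}, and $\theta^{\ps}$ in \ref{E3}.
\end{proof}

\subsection{Changes of diagram, and unlinks}

\begin{proof}[Proof of parts (a) and (b) of Theorem~\ref{thm:gradings}]
It remains to show that the transition maps preserve the gradings. A change of almost complex structure counts disks of index zero, so it is covered by \eqref{eq:rel}. Isotopies of $\Sigma$ are tautological, and stabilizations are covered by Proposition~\ref{prop:stab}.

Consider the triangle map for a small isotopy or a single handleslide. Its input $\Theta$ is the top generator of the tubed diagram, so $\gr_{\ps}(\Theta)=k/2$. A handleslide arc joins two distinct boundary circles of a component of $\Sigma\setminus\bs$, so it does not separate that component. We can therefore choose $a_\beta$ to miss $\bs\cup\gs$, and $a_\gamma$ parallel to it. The thin strips between them form a Seifert domain, which gives $A(\Theta)_j=0$. Since $(W,F)$ is a product and $S_1=S_2$, Proposition~\ref{prop:triangle} shows that the map has degree zero.
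\end{proof}

\begin{lem}\label{lem:unlink}
Let $\bL$ be an unlink in a disjoint union $Y$ of connected sums of copies of $S^1\times S^2$. Put $k=b_1(Y^{\ps})=b_1(Y)+|\ws|-b_0(Y)$ and $r=\sum_jr_j$. The top classes $\Theta^{\ws}$ and $\Theta^{\zs}$ of $\HFLh$ have gradings $(\gr_{\ws},\gr_{\zs},A_j)$ equal to
\[
\left(\frac k2,\ \frac k2-r,\ \frac{r_j}2\right)\qquad\text{and}\qquad\left(\frac k2-r,\ \frac k2,\ -\frac{r_j}2\right).
\]
\end{lem}

\begin{proof}
By invariance we may use any diagram. Build one from the empty diagram by 0-handles, then $k-r$ 1-handles, and then $r$ quasi-stabilizations. It has $2^k$ generators. Forgetting $\zs$ gives a spectral sequence from $\HFLh$ to $\HFh(Y,\ws)$, which has rank $2^k$, so the generators form a basis of $\HFLh$. The class $\Theta^{\ps}$ is the product of all the points $\theta^+$ and $\theta^{\ps}$. Now apply Proposition~\ref{prop:stab}.
\end{proof}

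\section{Grading changes of the link cobordism maps}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Cut $(W,\cF)$ into pieces as in Section~\ref{sec:maps}. We first check that the gradings are defined at every intermediate level. If a piece $W'$ has no 2-handles and $Y'$ is either of its ends, then $H_2(Y')\to H_2(W')$ is surjective and $H_1(Y')\to H_1(W')$ is injective. So if $c_{\ps}$ is torsion on one end of $W'$, it is torsion on the other. Likewise, if $[L_j]$ vanishes in one end, it vanishes in the other. At most one piece has 2-handles, so these hypotheses pass from $Y_1$ and $Y_2$ to all levels. For the Alexander grading, choose a Seifert surface at each intermediate level.

The expressions \eqref{eq:mainM} and \eqref{eq:mainA} are additive over the pieces. Indeed, $\chi(W)$, $\sigma(W)$ and $\tilde\chi$ are additive, and so is $c_{\ps}^2$, because $c_{\ps}$ is torsion on each level. The class $\hat F_j$ is the sum of the corresponding classes in the pieces, and classes in different pieces do not intersect. Finally, $\chi((F_j)_{\ws})-\chi((F_j)_{\zs})$ is additive, because each level meets the two subsurfaces in the same number of arcs. Since transition maps have degree zero, it suffices to treat one piece.

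It also suffices to treat one choice of Seifert surfaces for that piece. Classes coming from $\d W$ have zero intersection with $H_2(W)$, so by \eqref{eq:changeS} a change of $S_1$ or $S_2$ alters the actual degree and \eqref{eq:mainA} by the same amount.

For 2-handles, the decorated surface is a product, so the terms in $\chi(F_{\ps})$ contribute nothing. Lemma~\ref{lem:unlink} with $r=0$ gives $\gr_{\ps}(\Theta)=k/2$ and $A(\Theta)_j=0$. The formulas are then \eqref{eq:triA} and \eqref{eq:triM} with $\mu(\psi)=0$.

For every other piece the intersection form vanishes, so $c_{\ps}^2=\sigma(W)=0$, and we may take $\hat F_j=0$. The table lists the degrees predicted by \eqref{eq:mainM} and \eqref{eq:mainA}. Here $j$ is the index of the affected link component, and for other indices the prediction is zero.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|rrr|rrr}
\text{piece}&\chi(W)&\tilde\chi(F_{\ws})&\tilde\chi(F_{\zs})&\gr_{\ws}&\gr_{\zs}&A_j\\ \hline
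\text{0- or 4-handle}&1&\half&\half&0&0&0\\
\text{1- or 3-handle}&-1&0&0&\half&\half&0\\
S^\pm&0&\half&-\half&\half&-\half&\half\\
T^\pm&0&-\half&\half&-\half&\half&-\half\\
\text{saddle in }F_{\zs}&0&0&-1&0&-1&\half\\
\text{saddle in }F_{\ws}&0&-1&0&-1&0&-\half
\end{array}
\]
The first four rows agree with Proposition~\ref{prop:stab}. By Proposition~\ref{prop:triangle}, a saddle map has degree $(\gr_{\ws}(\Theta)-k/2,\ \gr_{\zs}(\Theta)-k/2,\ A(\Theta)_j)$. By Lemma~\ref{lem:unlink} with $r=1$, this is $(0,-1,\half)$ for $\Theta^{\ws}$ and $(-1,0,-\half)$ for $\Theta^{\zs}$, and the other Alexander degrees vanish. These are the last two rows.
\end{proof}

\section{Equivalence with Zemke's construction}\label{sec:equiv}

In this section we prove the rest of Theorem~\ref{thm:gradings}. It was not needed for the grading change formulas.

\begin{proof}[Proof of parts (c), (d) and (e) of Theorem~\ref{thm:gradings}]
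By the Lickorish--Wallace theorem and crossing changes, $(Y,\bL)$ is obtained by surgery on a framed link in the complement of an unlink in a disjoint union of 3-spheres. Choose a triple subordinate to the trace $(W,F)$. Since $H_1(W)=0$, each generator $\ys$ of the outgoing diagram is a vertex of some triangle $\psi\in\pi_2(\xs,\Theta,\ys)$.

Propositions~\ref{prop:triangle} and \ref{prop:stab} carry the gradings from this diagram to any other, whether or not the triangles involved have holomorphic representatives. For this we need generators representing $\frs$ in the intermediate diagrams, which finger moves provide \cite[Section 5]{OSDisks}. So it is enough to consider $\ys$.

In \cite[Section 5]{ZemGr}, the gradings of unlinks are declared to be those of Lemma~\ref{lem:unlink}, and the gradings of $\ys$ are defined by \eqref{eq:triA} and \eqref{eq:triM}. They are carried to other diagrams by the same formulas for product cobordisms, and by stabilization. This proves (e).

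For (d), the identity $A=\half(\gr_{\ws}-\gr_{\zs})$ holds for the variables. It holds for $\xs$ and $\Theta$ by Lemma~\ref{lem:unlink} and \eqref{eq:rel}. It then holds for $\ys$ by Proposition~\ref{prop:triangle}, because
\[
\frac{c_{\ws}^2-c_{\zs}^2}{8}=\frac{\langle c_{\ws},\hat F\rangle-\hat F\cdot\hat F}{2}.
\]

For (c), read \eqref{eq:triA} modulo $\Z$. By Lemma~\ref{lem:unlink}, $A(\xs)_j\equiv r_j/2$ and $A(\Theta)_j=0$. Since $c_{\ws}$ is characteristic, the last term is congruent to $\half(\hat F-\hat F_j)\cdot\hat F_j$. The surfaces $F\setminus F_j$ and $F_j$ are disjoint and the incoming link is an unlink, so this intersection number is $\pm\lk(L\setminus L_j,L_j)$.
\end{proof}

\end{document}
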